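# The Complexity of Sparse Symmetric Common-Payoff Games with Small Payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Hollender proved that computing a symmetric Nash equilibrium of a symmetric bimatrix game with common payoffs is CLS-complete. Their games are dense and use exponentially large numbers. We determine how much of this is needed. Suppose that the payoffs lie in $\{0,\dots,k\}$ and that each row has at most $\Delta$ off-diagonal payoffs smaller than $k$. We show that the problem is CLS-complete if $k\ge3$ and $\Delta\ge3$, and solvable in polynomial time in all other cases. We also show that three distinct payoff values suffice for hardness, whereas two do not. Our main technical result concerns Karush–Kuhn–Tucker (KKT) points of $x^\top(\lambda I+G)x$ over the simplex, where $G$ is the adjacency matrix of a graph of maximum degree $\Delta$. For every fixed rational $\lambda\ge2.57$, finding one is CLS-complete whenever $\Delta>\lambda$. For $\Delta\le\lambda$ the program is convex.

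## 1 Introduction

Every finite game has a Nash equilibrium, but finding one is PPAD-complete, even with two players [5, 7]. A hardness result of this kind says more when it applies to simple games. Two standard measures of simplicity are the size of the payoffs and the sparsity of the payoff matrices. For general bimatrix games both are now understood. Batziou et al. [2] showed that games with 0/1 payoffs and three non-zero entries per row and column are PPAD-hard, while two non-zero entries were known to be easy.

Ghosh and Hollender [12] found a class of bimatrix games of intermediate complexity. If the game is symmetric and the players always receive the same payoff, then computing a symmetric equilibrium is CLS-complete. Their reduction produces dense matrices and uses penalty terms of order $1/\varepsilon$, where $\varepsilon$ is exponentially small. There is reason to suspect that large numbers matter here. These games have a potential function, and discrete local search on a potential with small integer weights ends in polynomial time.

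**Our contribution.** We classify these games completely by payoff size and sparsity. Call the gap between a payoff and the largest available payoff a *cost*. The *degree* of a game is the largest number of non-zero off-diagonal costs in a row.

- Games with costs in $\{0,1,2,3\}$ and degree 3 are CLS-complete.
- Games with costs in $\{0,1,2\}$ are solvable in polynomial time, whatever their degree. So are games of degree 2, whatever their costs.

We also study cost matrices $\lambda I+G$, where $G$ is the adjacency matrix of an unweighted graph of maximum degree $\Delta$. These games have only three payoff values. For $\Delta\le\lambda$ the potential is convex. For every rational $\lambda>(1+\sqrt{17})/2\approx2.562$, and for $\lambda=5/2$, we show that the problem is CLS-complete as soon as $\Delta>\lambda$. For $\lambda\le2$ it is polynomial-time solvable. We do not settle the remaining values of $\lambda$.

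Like [12], we reduce from quadratic programming over a box [11]. Each variable is represented by a graph whose least eigenvalue is exponentially close to $-\lambda$. Moving along the corresponding eigenvector is almost free, and non-negativity confines this movement to an interval. We then join these graphs by paths. The influence of a path decays geometrically with its length, so each digit of a coefficient can be encoded by a path length. The eigenvalue is tuned by a greedy procedure adapted from Shearer's work on limit points of graph eigenvalues [17]. In our setting the tuning must also respect a tight degree bound and keep an equilibrium-like vector strictly positive.

The algorithm for costs in $\{0,1,2\}$ rests on the classification of root lattices. Their link to graphs of least eigenvalue at least $-2$ is due to Cameron et al. [4].

**Continuous Local Search (CLS).** The class CLS was defined by Daskalakis and Papadimitriou [8] and equals PPAD $\cap$ PLS [10]. Fearnley et al. [11] proved that finding a KKT point of a quadratic polynomial over a box is CLS-complete. Anagnostides, Panageas and Yan [1] extended this to bilinear polynomials, with coefficients again written in binary. A recent preprint of Deligkas, Fasoulakis and Ioannidis [9] studies quadratic programs with polynomially bounded coefficients. Its full text was not available to us, and we claim no priority for that regime. Our coefficients are absolute constants, and we identify the smallest range of integer payoffs that gives hardness.

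**Further related work.** The correspondence between symmetric equilibria and KKT points appears in McLennan and Tourky [15]. The 0/1 case is essentially the program of Motzkin and Straus [16], for which any maximal clique gives a KKT point. Tewolde et al. [18] study equilibria that respect more general symmetries. The matrices $\lambda I+G$ also define the network games of Bramoullé, Kranton and D'Amours [3], who identified the least eigenvalue of $G$ as the parameter governing uniqueness of equilibria.

**Outline.** Section 2 gives the definitions. Section 3 states the results for games and derives them from two technical theorems. The hardness theorem is proved in Section 4 and the algorithmic theorem in Section 5.

## 2 Preliminaries

We write $\mathbf 1$ for the all-ones vector, and $C_S$ for the principal submatrix of $C$ indexed by $S$.

### 2.1 Game Theory: Cost Matrices

A *symmetric common-payoff game* is a bimatrix game $(A,A)$ with $A=A^\top$. Positive affine transformations of the payoffs preserve equilibria. We may therefore write $A_{ij}=a-C_{ij}$, where the *cost matrix* $C$ is symmetric and non-negative.

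**Definition 2.1.** A probability vector $x$ is a *symmetric equilibrium* if $(Cx)_i=\min_j(Cx)_j$ whenever $x_i>0$. The *graph* of $C$ has an edge $ij$ whenever $i\ne j$ and $C_{ij}\neq0$. The *degree* of $C$ is the maximum degree of this graph.

**Fact 1** ([12, Theorem 1 and Remark 1]). *Computing a symmetric equilibrium of a symmetric common-payoff game lies in CLS.*

### 2.2 Optimization: KKT Points

Let $f(z)=\frac12z^\top Cz-\mathbf 1^\top z$. The KKT conditions for minimizing $f$ over $z\ge0$ are
$$z\ge0,\qquad g:=Cz-\mathbf 1\ge0,\qquad z_ig_i=0\ \text{ for all } i.\tag{1}$$

**Lemma 1.** *If $C_{ii}=0$ for some $i$, then the pure strategy $i$ is a symmetric equilibrium. Otherwise, $x\mapsto x/(x^\top Cx)$ maps symmetric equilibria to solutions of (1), and $z\mapsto z/(\mathbf 1^\top z)$ maps solutions of (1) to symmetric equilibria. In that case every solution satisfies $z_i\le1/C_{ii}$.*

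*Proof.* The first claim holds because costs are non-negative. If the diagonal is positive, an equilibrium satisfies $\min_j(Cx)_j=x^\top Cx>0$, and rescaling gives (1). Conversely, a solution of (1) is non-zero, and $(Cz)_i$ takes its minimum value 1 on the support of $z$. Finally, $z_i>0$ implies $C_{ii}z_i\le(Cz)_i=1$. ∎

We reduce from the following problem. It is stated in [11] for $[0,1]^n$, and our form follows by an affine change of variables and scaling.

**Fact 2** ([11]). *The following problem is CLS-complete. The input is a symmetric rational matrix $Q$ and a rational vector $b$, with entries in $[-1,1]$, and $\varepsilon\in(0,1)$ in binary. The task is to find an $\varepsilon$-KKT point, that is, $x\in[-1,1]^n$ such that for all $i$,*
$$x_i>-1\implies(Qx+b)_i\le\varepsilon,\qquad x_i<1\implies(Qx+b)_i\ge-\varepsilon.$$

## 3 The Complexity of Sparse Games with Small Payoffs

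Our main result is the following dichotomy.

**Theorem 1.** *Fix $k,\Delta\in\mathbb N\cup\{\infty\}$. Consider symmetric common-payoff games with integer costs between $0$ and $k$ and degree at most $\Delta$. Computing a symmetric equilibrium is CLS-complete if $k\ge3$ and $\Delta\ge3$. Otherwise it can be done in polynomial time.*

The second result concerns games with three payoff values. Let $\lambda_0=(1+\sqrt{17})/2$.

**Theorem 2.** *Fix a rational $\lambda>0$ and an integer $\Delta$. Consider cost matrices $\lambda I+G$, where $G$ is the adjacency matrix of a simple graph of maximum degree at most $\Delta$. Computing a symmetric equilibrium is*

1. *CLS-complete if $\Delta>\lambda$ and either $\lambda>\lambda_0$ or $\lambda=5/2$;*
2. *polynomial-time solvable if $\Delta\le\lambda$, or $\Delta\le2$, or $\lambda\le2$.*

Taking $\lambda=3$ and $\lambda=5/2$ shows that the problem is hard for costs in $\{0,1,3\}$ with degree 4, and for costs in $\{0,2,5\}$ with degree 3. Three values are the fewest possible, since a game with two payoff values can be rescaled to have costs in $\{0,1\}$.

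*Proof of Theorems 1 and 2.* Membership in CLS is Fact 1. By Lemma 1, it suffices to study (1) for matrices with positive diagonal. The hardness claims are then Theorem 3 in Section 4, and the algorithms are given by Theorem 4 in Section 5. ∎

**Remark 1.** The hardness results also hold for symmetric $\varepsilon$-Nash equilibria with $\varepsilon$ in binary, in the same games. Such a point can be converted into a symmetric well-supported approximate equilibrium [12, Lemma 1 and the comment following it]. Let $S$ be its support. Minimize $t$ over probability vectors $x$ supported in $S$, subject to $(Cx)_i\le(Cx)_j+t$ for all $i\in S$ and all $j$. The optimum of this linear program has polynomial bit length, so for a suitable inverse-exponential $\varepsilon$ it is zero. An optimal $x$ is then an exact equilibrium. Inverse-polynomial $\varepsilon$ is tractable [12, Remark 1].

**Remark 2.** Measuring sparsity from the smallest payoff, instead of the largest, gives an easy problem. Suppose $A\ge0$ has largest entry 1 and at most $\Delta$ non-zero entries per row. A maximizer $x$ of $x^\top Ax$ over the simplex is a symmetric equilibrium of value $v\ge1/2$. Its support $S$ satisfies $|S|v=\sum_{i\in S}(Ax)_i\le\Delta$. For fixed $\Delta$, support enumeration therefore takes polynomial time.

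### 3.1 Consequences for Related Problems

*Imitation games.* The column strategies in equilibria of the imitation game $(A,I)$ are exactly the symmetric equilibria of $(A,A^\top)$ [15], [12, Lemma 3]. Hence Theorems 1 and 2 also hold for arbitrary Nash equilibria of imitation games with symmetric $A$.

*Network games.* In the model of [3], each vertex $v$ of an undirected graph chooses an effort $y_v\ge0$, and its best reply is $\max\{0,1-\delta\sum_{u\sim v}y_u\}$. The equilibria are the vectors $\lambda z$, where $\lambda=1/\delta$ and $z$ solves (1) for $\lambda I+G$. So for each fixed rational $0<\delta<1/\lambda_0\approx0.39$, computing an equilibrium on graphs of maximum degree $\Delta$ is CLS-complete if $\delta\Delta>1$, and polynomial-time solvable otherwise.

*Box constraints.* When all diagonal entries equal 3, the solutions of (1) are exactly the KKT points of $f$ over $[0,1]^n$. By Theorem 3, the box-constrained problem thus stays CLS-hard when the Hessian has entries in $\{0,1,2,3\}$, all linear coefficients are $-1$, and each variable interacts with at most three others.

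## 4 CLS-hardness on Graphs of Bounded Degree

**Theorem 3.** *Fix a rational $\lambda$ with $\lambda>\lambda_0$ or $\lambda=5/2$. Solving (1) is CLS-hard for $C=\lambda I+G$, where $G$ is the adjacency matrix of a simple graph of maximum degree at most $\lfloor\lambda\rfloor+1$. It is also CLS-hard for $C=3I+G$, where the graph has maximum degree 3 and edge weights in $\{1,2\}$.*

In this section $\Delta=\lfloor\lambda\rfloor+1$, and the constants in asymptotic notation depend only on $\lambda$. Define $\rho\in(0,1/2]$, $c$ and $\theta$ by
$$\rho+\frac1\rho=\lambda,\qquad c=\frac1{\lambda+2},\qquad\theta=c(1+\rho)=\frac{\rho}{1+\rho}.$$
We compute exactly in the field $\mathbb Q(\rho)$, which has degree at most two. All diagonal entries will equal $\lambda$, so every solution of (1) satisfies $0\le z_v\le1/\lambda$.

### 4.1 Wires

A *wire of length $\ell$ from $s$ to $s'$* consists of new vertices $v_1,\dots,v_\ell$ forming a path $s,v_1,\dots,v_\ell,s'$ with unit weights. The new vertices have no other edges. In a *dead-end* wire the vertex $s'$ is absent, and we put $z_{s'}=0$.

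**Lemma 2.** *Every solution of (1) satisfies*
$$z_{v_1}=\theta-\rho z_s+(1-\rho^2)(-\rho)^\ell(z_{s'}-c)+O(\rho^{2\ell}).$$

*Proof.* If $z_{v_i}=0$, then $(Cz)_{v_i}\le2/\lambda<1$, which is impossible. Hence $(Cz)_{v_i}=1$ along the wire. Put $v_0=s$, $v_{\ell+1}=s'$ and $y_i=z_{v_i}-c$. Then $y_{i-1}+\lambda y_i+y_{i+1}=0$ for $1\le i\le\ell$. The characteristic roots are $q=-\rho$ and $1/q$, and solving gives
$$y_1=\frac{(q-q^{2\ell+1})\,y_0+(1-q^2)\,q^\ell\,y_{\ell+1}}{1-q^{2\ell+2}}.$$
The claim follows because $y_0$ and $y_{\ell+1}$ are bounded. ∎

### 4.2 The Variable Gadget

A gadget is a graph $H$ with distinguished vertices called *sockets*, each of which will receive one wire. By Lemma 2, a long wire adds about $\theta-\rho z_s$ to $(Cz)_s$. With $G_H$ the adjacency matrix of $H$ and $\chi$ the indicator vector of the sockets, we therefore define
$$K=\lambda I+G_H-\rho\,\mathrm{diag}(\chi).$$

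**Lemma 3.** *There is a constant $w<1$ with the following property. Given $m\ge\Delta$ and $J\ge1$, we can compute in time $\mathrm{poly}(m,J)$ a simple graph $H$ with sockets $s_1,\bar s_1,\dots,s_m,\bar s_m$, and vectors $p,\phi$ indexed by its vertices. All degrees are at most $\Delta$, the sockets have degree at most $\Delta-1$, and:*

- **(a)** *$\|\phi\|_\infty=O(1)$ and $\|K\phi\|_1=O(mw^J)$.*
- **(b)** *$K$ is positive definite, and $\|y-y_{s_1}\phi\|_\infty=O\big(m\sqrt{y^\top Ky}\big)$ for every vector $y$.*
- **(c)** *$Kp+\theta\chi=\mathbf 1$, and $\Omega(1)\le p_v\le1$ for all $v$.*
- **(d)** *Every vertex $v$ has a mirror vertex $\bar v$ with $p_{\bar v}=p_v$ and $\phi_{\bar v}=-\phi_v\ne0$. The mirror of $s_i$ is $\bar s_i$, and $\phi_{s_i}=1$.*

*For $\lambda=3$, there is also such a gadget with edge weights in $\{1,2\}$, maximum degree 3, and sockets of degree 2.*

*Proof.* **Step 1: a greedy expansion.** Let
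$$\gamma=\Big(\lambda-\frac2{\lambda+1}\Big)^{-1}=\frac{\lambda+1}{(\lambda-1)(\lambda+2)},\qquad\mathcal D=\{0,\ \gamma,\ 1,\ 1+\gamma,\ \dots,\ \Delta-3+\gamma,\ \Delta-2\}.$$
Each $d\in\mathcal D$ has the form $a+\beta\gamma$, with integers $a\ge0$ and $\beta\in\{0,1\}$ such that $a+\beta\le\Delta-2$. Set $r_{-1}=1/\rho$. For $j\ge0$, let $d_j=a_j+\beta_j\gamma$ be the largest element of $\mathcal D$ for which
$$r_j:=\lambda-d_j-\frac1{r_{j-1}}\ \ge\ \rho.\tag{2}$$
The choice $d_j=0$ is always available, because $r_{j-1}\ge\rho$. We claim that for some constant $w<1$,
$$\rho\le r_j\le1/\rho\qquad\text{and}\qquad r_ir_{i+1}\cdots r_{j-1}=O(w^{j-i})\quad(0\le i\le j).\tag{3}$$

For $\lambda=5/2$ we have $\rho=1/2$. The digits are $1,1,0,0,\dots$ and the ratios $r_j$ are $1,\frac12,\frac12,\dots$. So $w=1/2$ works, and every $\beta_j$ is zero.

Now let $\lambda>\lambda_0$. Since $\rho(\lambda+1)=1+\rho+\rho^2<2$, we have $\rho=(\lambda-\rho)^{-1}<\gamma$. Both $\rho$ and $\gamma$ decrease with $\lambda$, and at $2.56<\lambda_0$ they are below $0.49$ and $0.51$ respectively. Hence
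$$w:=\rho+\max\{\gamma,1-\gamma\}<1.$$
If $d_j<\Delta-2$, then $r_j<w$ by the maximality of $d_j$. If $d_j=\Delta-2$, then
$$r_j=2-\frac1{r_{j-1}}-(\Delta-\lambda)\le r_{j-1}-(\Delta-\lambda).$$
So $r_j\le\max\{w,\ r_{j-1}-(\Delta-\lambda)\}$ in both cases. As $\Delta>\lambda$, only a constant number of the $r_j$ exceed $w$. This proves (3).

We will also need that
$$a_0\ge2\qquad\text{or}\qquad a_0=a_1=1.\tag{4}$$
Note that $\lambda-2\rho=\sqrt{\lambda^2-4}$. For $\lambda\ge3$ this exceeds 2, and $2\in\mathcal D$, so $a_0\ge2$. For $\lambda<3$ the largest digit is 1, and we get $d_0=1$ and $r_0=1/\rho-1\ge1$. Then $\lambda-1-1/r_0=\rho+r_0-1/r_0\ge\rho$, so $d_1=1$.

**Step 2: the graph.** For $0\le j\le J$, the *layer* $V_j$ consists of the vertices $(j,i,\sigma)$ with $i\in\mathbb Z_m$ and $\sigma\in\{+,-\}$. We add three kinds of edges.

- For $j<J$, each $v=(j,i,\sigma)$ is joined to its *successor* $v^+=(j+1,i,\sigma)$.
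- The *layer edges* join $(j,i,+)$ to $(j,i+j+l,-)$ for $l=0,\dots,a_j-1$.
- If $\beta_j=1$, each $v\in V_j$ receives its own new triangle $P=\{u,u',u''\}$, attached by the edge $vu$.

The sockets are $s_i=(0,i,+)$ and $\bar s_i=(0,i,-)$. The degree bounds follow from $a_j+\beta_j\le\Delta-2$ and $\Delta\ge3$. Mirroring flips $\sigma$ and matches the attached triangles accordingly.

**Step 3: proof of (a).** Let $\pi_j=r_0\cdots r_{j-1}$ and $\phi_{(j,i,\sigma)}=\sigma(-1)^j\pi_j$. On a triangle $P$ attached to $v$, let $\phi_P=\phi_v\psi$, where
$$\psi=\Big(-\gamma,\ \frac\gamma{\lambda+1},\ \frac\gamma{\lambda+1}\Big).$$
The triangle's block $K_P=(\lambda-1)I+\mathbf 1\mathbf 1^\top$ satisfies $K_P\psi=(-1,0,0)$. Hence $K\phi$ vanishes on the triangles. For $v\in V_j$ with $j<J$, equation (2) gives
$$(K\phi)_v=\big(\lambda-a_j-\beta_j\gamma-1/r_{j-1}-r_j\big)\phi_v=0.$$
For $j=0$, the term $1/r_{-1}=\rho$ comes from the diagonal of $K$. On $V_J$ there is no successor, so $|(K\phi)_v|=\pi_{J+1}$. Now (a) follows from (3).

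**Step 4: proof of (b).** Comparing coefficients and using (2), we obtain
$$\begin{aligned}y^\top Ky={}&\sum_{\text{layer edges }uv}(y_u+y_v)^2+\sum_{j<J}\sum_{v\in V_j}\frac{(r_jy_v+y_{v^+})^2}{r_j}+r_J\sum_{v\in V_J}y_v^2\\&+\sum_{P\text{ attached to }v}(y_P-y_v\psi)^\top K_P\,(y_P-y_v\psi).\end{aligned}$$
All terms are non-negative. If all of them vanish, then $y$ is zero on $V_J$, hence on every layer, hence on every triangle. So $K$ is positive definite.

Let $E=\sqrt{y^\top Ky}$ and $y'=y-y_{s_1}\phi$. The expressions $y_u+y_v$, $\ r_jy_v+y_{v^+}$ and $y_P-y_v\psi$ in the identity are all $O(E)$. They vanish at $\phi$, so they are also $O(E)$ at $y'$.

In particular, $y'_{s_i}+y'_{\bar s_i}=O(E)$. We also have $y'_{s_i}+y'_{\bar s_{i+1}}=O(E)$. Indeed, by (4), either these two sockets are adjacent, or their successors are adjacent and we can use $r_0\ge\rho$. Since $y'_{s_1}=0$, these relations give $y'=O(mE)$ on $V_0$. The inequality $|y'_{v^+}|\le r_j|y'_v|+O(E)$, together with (3), extends this bound to all layers with a constant independent of $J$. It then extends to the triangles.

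**Step 5: proof of (c) and (d).** We look for $p$ with a constant value $\zeta_j$ on each $V_j$. On a triangle attached to $V_j$, put
$$p_u=c-\gamma\zeta_j,\qquad p_{u'}=p_{u''}=\frac{1-p_u}{\lambda+1}.$$
These values satisfy the triangle's three equations in $Kp+\theta\chi=\mathbf 1$. With the conventions $\zeta_{-1}=\theta-\rho\zeta_0$ and $\zeta_{J+1}=0$, the remaining equations are
$$\zeta_j=\frac{1-\zeta_{j-1}-\zeta_{j+1}-\beta_j(c-\gamma\zeta_j)}{\lambda+a_j}\qquad(0\le j\le J).\tag{5}$$

Suppose $\zeta\in[0,1/\lambda]^{J+1}$. Then $\zeta_{-1}\in[0,1/\lambda]$, because $\rho/\lambda\le\theta\le1/\lambda$. Also
$$c\ \ge\ c-\gamma\zeta_j\ \ge\ c\Big(1-\frac{\lambda+1}{\lambda(\lambda-1)}\Big)>0.$$
So the numerator in (5) lies between $1-2/\lambda-\beta_jc$ and $1$. The lower bound is a positive constant. For $\beta_j=0$ this is clear. For $\beta_j=1$ it is equivalent to $\lambda^2-\lambda-4>0$, that is, to $\lambda>\lambda_0$.

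Thus the right-hand side of (5) maps $[0,1/\lambda]^{J+1}$ into $[\Omega(1),1/\lambda]^{J+1}$. Brouwer's theorem gives a fixed point, which proves (c). Property (d) holds by construction.

All of this can be computed efficiently. The numbers $\pi_j$ satisfy $\pi_{j+1}=(\lambda-d_j)\pi_j-\pi_{j-1}$, so they have bit length $O(J)$. Since $K$ is invertible, $p=K^{-1}(\mathbf 1-\theta\chi)$.

**Step 6: the weighted gadget.** For $\lambda=3$ we have $(1-\rho)(2-\rho)=1$. The greedy rule gives $d_0=2$, $r_0=1-\rho$, $d_1=1$ and $r_1=\rho$, followed by $d_j=0$ for all $j\ge2$. So there are no triangles, and only the sockets would reach degree 4 after receiving their wires.

Replace the layer edges of $V_0$ by the edges $s_i\bar s_i$, each of weight 2. Counting each of them as two parallel layer edges leaves every formula above unchanged. In Step 4, the successors of $s_i$ and $\bar s_{i+1}$ are adjacent because $a_1=1$. The sockets now have degree 2, and all other vertices have degree at most 3. ∎

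### 4.3 The Reduction

*Proof of Theorem 3.* Let $(Q,b,\varepsilon)$ be an instance of the problem in Fact 2. We use positive integers $R,L,J$, chosen at the end, and $m=\Delta(n+2)(R+1)$. Take copies $H_1,\dots,H_n$ of the gadget of Lemma 3, using the weighted gadget for the second claim of the theorem. Define
$$T=\min_v\frac{p_v}{|\phi_v|},\qquad\kappa=2T(1-\rho^2),\qquad\kappa'=\theta(1-\rho^2),\qquad\eta=\min\{\kappa,\kappa'\}\,\rho^L.$$
By Lemma 3, $T=\Theta(1)$, and so $\eta=\Theta(\rho^L)$. The intention is that a solution of (1) looks like $p+Tx_i\phi$ on $H_i$, with $x_i\in[-1,1]$.

**Construction.** We connect the gadgets by *links*. Each link has a length $\ell$ and a sign, and uses socket pairs that no other link uses.

- An *$\{i,j\}$-link*, where possibly $i=j$, uses a pair $(s,\bar s)$ of $H_i$ and a different pair $(s',\bar s')$ of $H_j$. It consists of two wires of length $\ell$. Either they join $s$ to $s'$ and $\bar s$ to $\bar s'$, and the sign is $(-1)^\ell$. Or they join $s$ to $\bar s'$ and $\bar s$ to $s'$, and the sign is $(-1)^{\ell+1}$.
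- An *$i$-link* uses one pair $(s,\bar s)$ of $H_i$. It attaches a dead-end wire of length $\ell$ to one socket and a dead-end wire of length $\ell+1$ to the other. Its sign is $(-1)^{\ell+1}$ if the shorter wire is at $s$, and $(-1)^\ell$ otherwise.

Both signs are available at every length. The *value* of a link is its sign times $\rho^\ell$.

Every number in $[0,\rho^L]$ is within $\rho^{L+R}$ of a sum of at most $\Delta(R+1)$ powers $\rho^\ell$ with $L\le\ell\le L+R$. To see this, subtract each power in turn as often as possible, which is at most $1/\rho<\Delta$ times. We use such expansions to add links whose total values are, up to an error of $\rho^{L+R}$,
$$\frac{\eta Q_{ij}}\kappa\ \text{ for the }\{i,j\}\text{-links }(i<j),\qquad\frac{\eta Q_{ii}}{2\kappa}\ \text{ for the }\{i,i\}\text{-links},\qquad\frac{\eta b_i}{\kappa'}\ \text{ for the }i\text{-links}.$$
This uses at most $m$ socket pairs in each gadget. Every unused socket receives a dead-end wire of length $L$. The resulting graph $G$ has the required degrees and weights.

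**Each gadget is close to its line.** Let $z$ solve (1) for $C=\lambda I+G$. Write $z^i$ and $g^i$ for the restrictions of $z$ and $g$ to $H_i$, and put $y^i=z^i-p$. For a socket $s$ of $H_i$ whose wire starts with $v_1$, let
$$e^i_s=z_{v_1}-(\theta-\rho z_s),$$
and let $e^i$ be zero on all other vertices. By Lemma 3(c) and Lemma 2,
$$g^i=Ky^i+e^i,\qquad\|e^i\|_1=O(m\rho^L).$$
By (1), $(y^i)^\top g^i=-p^\top g^i\le0$. Since $\|y^i\|_\infty\le1$, it follows that $(y^i)^\top Ky^i\le\|e^i\|_1$. Put $x_i=y^i_{s_1}/T=O(1)$ and $\xi=m^{3/2}\rho^{L/2}$. Lemma 3(b) gives
$$z^i_v=p_v+Tx_i\phi_v+O(\xi)\qquad\text{for every vertex }v\text{ of }H_i.\tag{6}$$

**The links compute the gradient.** The quantity $\phi^\top e^i$ is the sum of $e^i_s-e^i_{\bar s}$ over the socket pairs of $H_i$. By (6), every socket pair of $H_j$ satisfies $z_{s'}-z_{\bar s'}=2Tx_j+O(\xi)$. Lemma 2 therefore gives the following contributions, each up to an error of $O(\rho^L\xi+\rho^{2L})$.

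- An $\{i,j\}$-link of value $\nu$, with $i\ne j$, adds $\kappa\nu x_j$ to $\phi^\top e^i$ and $\kappa\nu x_i$ to $\phi^\top e^j$.
- An $\{i,i\}$-link of value $\nu$ adds $2\kappa\nu x_i$ to $\phi^\top e^i$.
- An $i$-link of value $\nu$ adds $\kappa'\nu$ to $\phi^\top e^i$, because $-c(1-\rho^2)\big((-\rho)^\ell-(-\rho)^{\ell+1}\big)=\kappa'(-1)^{\ell+1}\rho^\ell$.
- An unused pair adds $0$.

Let $\mu_i=\phi^\top g^i=(K\phi)^\top y^i+\phi^\top e^i$. Summing the contributions and using Lemma 3(a), we get
$$\mu_i/\eta=(Qx+b)_i+O\big(n\rho^R+m\xi+mw^J\rho^{-L}\big).\tag{7}$$

**Non-negativity enforces the box.** Our choice of $L$ will make $\xi$ smaller than any required constant. Apply (6) to a vertex attaining the minimum in the definition of $T$, and to its mirror. This gives $p_v(1\pm x_i)\ge-O(\xi)$. As $p_v=\Omega(1)$, we obtain $|x_i|\le1+O(\xi)$.

Suppose $\mu_i>0$. Since $g^i\ge0$, some vertex $v$ has $\phi_v>0$ and $g^i_v>0$. Then $z^i_v=0$ by (1), and (6) gives
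$$-Tx_i\phi_v\ \ge\ p_v\,(1-O(\xi))\ \ge\ T\phi_v\,(1-O(\xi)).$$
Hence $x_i\le-1+O(\xi)$. In the same way, $\mu_i<0$ implies $x_i\ge1-O(\xi)$.

**Decoding.** Set $\hat x_i=-1$ if $\mu_i>0$, and $\hat x_i=1$ if $\mu_i<0$. If $\mu_i=0$, let $\hat x_i$ be the point of $[-1,1]$ nearest to $x_i$. Then $\|\hat x-x\|_\infty=O(\xi)$. Since $n\le m$, equation (7) also holds with $\hat x$ in place of $x$. By construction,
$$\hat x_i>-1\implies\mu_i\le0,\qquad\hat x_i<1\implies\mu_i\ge0.$$

Now choose the parameters in order. First take $R=O(\log(2n/\varepsilon))$, which fixes $m$. Then take $L=O(\log(m/\varepsilon))$, and finally $J=O(L+\log(m/\varepsilon))$. With large enough constants, the error in (7) for $\hat x$ is at most $\varepsilon/2$, so $\hat x$ is an $\varepsilon/2$-KKT point. Rounding its interior coordinates to rationals in $[-1,1]$ within distance $\varepsilon/(2n)$ gives a rational $\varepsilon$-KKT point. Both the construction and the decoding take polynomial time. ∎

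## 5 Polynomial-Time Algorithms

**Theorem 4.** *Let $C$ be a symmetric non-negative rational $n\times n$ matrix with positive diagonal. A solution of (1) can be computed in polynomial time in each of the following cases:*

- **(i)** *$C$ has degree at most 2.*
- **(ii)** *All entries of $C$ lie in $\{0,1,2\}$.*
- **(iii)** *$C=\lambda I+G$ is as in Theorem 2, with $\lambda$ and $\Delta$ fixed, and $\Delta\le\lambda$ or $\lambda\le2$.*

Call $z\ge0$ *basic* if its support $S$ is such that $C_S$ is positive definite and $C_Sz_S=\mathbf 1$. We count $z=0$ as basic. By the *components* of $S$ we mean those of the subgraph that $S$ induces in the graph of $C$. The first lemma is a standard active-set argument.

**Lemma 4.** *For every $z\ge0$ there is a basic $z'$ with $f(z')\le f(z)$. If $z$ is rational, such a $z'$ can be computed in polynomial time.*

*Proof.* Let $S$ be the support of $z$. Suppose first that $C_S$ is not positive definite. Find $h\ne0$ supported in $S$ with $h^\top Ch\le0$, and choose its sign so that $\nabla f(z)^\top h\le0$. Since $C$ is non-negative with positive diagonal, $h$ has a negative entry. Move along $h$ until a coordinate reaches zero.

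If $C_S$ is positive definite, move towards $z^*=C_S^{-1}\mathbf 1$ until it is reached or a coordinate reaches zero.

Neither move increases $f$. Each move reaches a basic point or shrinks the support, so there are at most $n+1$ moves. Up to sign, $h$ and $z^*$ depend only on $S$. A move that stops at coordinate $i$ leads to $z-(z_i/h_i)h$ or to $(z_iz^*-z^*_iz)/(z_i-z_i^*)$. Over a common denominator, each move therefore adds only polynomially many bits. ∎

We use Witt's classification in the following form.

**Fact 3** ([6, Chapter 4]). *A positive definite integral lattice generated by vectors of squared length 1 and 2 is an orthogonal direct sum of some $\mathbb Z^a$ and lattices $A_r$, $D_r$ ($r\ge4$), $E_6$, $E_7$, $E_8$. The latter have minimum squared length 2, and their determinants are $r+1$, $4$, $3$, $2$, $1$, respectively.*

**Lemma 5.** *Let $C$ have entries in $\{0,1,2\}$, and let $C_S$ be positive definite.*

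1. *Every component $U$ of $S$ satisfies $1\le\det C_U\le|U|+1$.*
2. *If $v\notin S$ has neighbours in $t$ components of $S$, and $q=(C_{uv})_{u\in S}$, then $q^\top C_S^{-1}q\ge t/2$.*

*Proof.* Regard $C_U$ as the Gram matrix of a lattice basis, and apply Fact 3. Each basis vector has squared length at most 2, so it lies in $\mathbb Z^a$ or in a single one of the other summands. Since $U$ is connected, all basis vectors lie in the same summand, which is then the whole lattice. This proves the first claim.

For the second claim, $C_S$ is block diagonal. If a component $U$ contains a neighbour $u$ of $v$, the Cauchy–Schwarz inequality gives $q_U^\top C_U^{-1}q_U\ge q_u^2/C_{uu}\ge1/2$. ∎

*Proof of Theorem 4.* **Case (i).** The function $f$ attains its minimum over $z\ge0$, and every minimizer solves (1). By Lemma 4, some minimizer is basic. We may treat each component of the graph separately, and each component is a path or a cycle.

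On a path, a basic point is a sum of basic points supported on pairwise non-adjacent intervals, and $f$ is additive over them. There are $O(n^2)$ intervals, each supporting at most one basic point, so dynamic programming finds the best combination. On a cycle, a basic point either has full support or lies on the path obtained by deleting a vertex. We try all these possibilities.

**A local search procedure.** For the remaining cases, suppose that $C$ has integer entries. Then $f(z)\ge\frac12\|z\|_2^2-\mathbf 1^\top z\ge-n/2$ for $z\ge0$.

Start from $z=0$. If the current basic point $z$, with support $S$, does not solve (1), then some $v\notin S$ has $\alpha:=1-(Cz)_v>0$. Let $q=(C_{uv})_{u\in S}$. Let $h$ equal $-C_S^{-1}q$ on $S$, equal $1$ at $v$, and vanish elsewhere. Then
$$f(z+\tau h)=f(z)-\alpha\tau+\tfrac12\omega\tau^2,\qquad\text{where }\ \omega=C_{vv}-q^\top C_S^{-1}q.$$
Suppose that some $N=\mathrm{poly}(n)$ always satisfies
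$$\min_{u\in S}z_u\ge\frac1N,\qquad\|h\|_\infty\le N,\qquad\omega\le N,\qquad\max\{\alpha,-\omega\}\ge\frac1N.\tag{8}$$
Take $\tau=N^{-2}$. Then $z+\tau h\ge0$, and $f$ drops by at least $N^{-5}/2$. We apply Lemma 4 and repeat. The procedure reaches a solution of (1) within $nN^5$ rounds. A basic point is determined by its support, so bit lengths do not accumulate between rounds. It remains to verify (8).

**Case (ii).** Let $D=n+1$. By Lemma 5 and Cramer's rule, the coordinates of $z$ on each component of $S$ have a common denominator of at most $D$. In particular, $z_u\ge1/D$ for $u\in S$.

Deleting a vertex $u$ from a component $U$ of $S$ leaves at most three components. Otherwise, by Lemma 5(2), the Schur complement at $u$ would be at most $2-4/2=0$. Hence
$$(C_S^{-1})_{uu}=\frac{\det C_{U\setminus\{u\}}}{\det C_U}\le D^3.$$
As $C_S^{-1}$ is positive definite, all its entries are at most $D^3$ in absolute value. Therefore $\|h\|_\infty\le2nD^3$. Clearly $\omega\le2$.

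If $v$ has neighbours in at least five components of $S$, then $\omega\le-1/2$ by Lemma 5(2). Otherwise, $\alpha$ is a positive rational with denominator at most $D^4$. So (8) holds with $N=2D^4$.

**Case (iii).** If $\Delta\le\lambda$, then $C$ is positive semidefinite, and convex quadratic programs can be solved exactly in polynomial time [14]. The value $\lambda=2$ is covered by case (ii).

Let $\lambda<2$, and scale $C$ by a constant to make it integral. This only rescales the solutions of (1). A path on $r$ vertices has least eigenvalue $-2\cos(\pi/(r+1))$, which is below $-\lambda$ for large $r$. So if $C_S$ is positive definite, the induced paths in $S$ have bounded length. The components of $S$ then have bounded diameter and bounded degree, and hence bounded size. Their determinants and the entries of their inverses are bounded by constants, and $v$ is adjacent to at most $\Delta$ of them. Thus (8) holds with a constant $N$. ∎

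## 6 Open Problems

Theorem 1 leaves no case open, but Theorem 2 does. We do not know the complexity for $\lambda I+G$ when $\Delta\ge3$ and $2<\lambda\le\lambda_0$, except at $\lambda=5/2$. The constant $\lambda_0$ comes from the positivity estimate in Lemma 3 and can probably be lowered. Reaching 2 seems to need a different idea. Our gadgets rely on graphs whose least eigenvalue is extremely close to $-\lambda$, and by work of Jiang and Polyanskii [13], least eigenvalues of graphs are not dense between approximately $-2.0198$ and $-2$. More generally, it would be interesting to determine exactly which finite sets of payoff values make the problem CLS-complete.
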